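\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathrm{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vX}{\mathbf{X}}

\title{An elementary proof of the sure screening property\\ of quantile-adaptive variable screening}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the sure screening theorem of He, Wang and Hong (2013) for marginal spline quantile regression. The proof rests on one observation: between adjacent knots, a spline crosses any level a bounded number of times. It follows that the error of the fit is controlled, deterministically, by a bivariate Kolmogorov--Smirnov statistic. No spline coefficients, Gram matrices or empirical process theorems appear, and the only concentration result needed is Hoeffding's inequality for bounded variables. The argument yields larger exponents and a wider range of thresholds than the original theorem. Combined with a known inequality for the Kaplan--Meier estimator, it also applies to censored responses.
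\end{abstract}

\noindent\textit{Key words and phrases.} Discrepancy, feature screening, polynomial splines, quantile regression, random censoring.

\section{Introduction}

We revisit the theory of variable screening by nonparametric quantile regression. When the covariates far outnumber the observations, most of them are usually discarded on the basis of a marginal statistic before a joint model is fitted. This is safe only if all active covariates survive with probability tending to one, a requirement known as the sure screening property. In this paper, we prove this property by elementary means for the quantile-adaptive procedure of He, Wang and Hong (2013), hereafter HWH.

Fan and Lv (2008) introduced the property for correlation ranking in linear models. Fan, Feng and Song (2011) established it for marginal least squares splines. HWH replaced least squares by the check loss, which removes all moment conditions but leaves an estimator with no explicit formula. Their analysis compares the fitted spline coefficients with those of a population minimizer. It localizes the problem by a convexity lemma, and then applies symmetrization, the contraction theorem and Massart's concentration theorem. The passage from the coefficients to the screening statistic requires a six-term expansion and eigenvalue bounds for the population and empirical Gram matrices.

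Among later papers, the closest that we know of is Han (2019). It obtains a sharper exponential bound for the spline coefficients under stronger conditions on the conditional density, and uses it to study a goodness-of-fit statistic. Wu and Yin (2015) avoid spline fitting by ranking covariates through cumulative sums of quantile scores. Both of these screening theorems concern procedures other than that of HWH. For the spline estimator itself, convergence rates and finer expansions are given by He and Shi (1994), Belloni et al.\ (2019) and Cattaneo, Feng and Shigida (2024).

Our proof works with the fitted function directly. We write the change in the check loss as an integral over levels. On a knot interval, each level contributes counts of observations in a bounded number of rectangles. Hence the empirical and population losses differ by at most a multiple of the height of the perturbation times the largest counting error over rectangles. This holds for all splines at once, however large, so no localization is needed. Summing over the knot intervals bounds the estimation error, and the triangle inequality then bounds the screening statistic from below.

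The separate ingredients are not new. The integral formula for the check loss is a form of the identity of Knight (1998). Bounding an integration error by a discrepancy is the idea of Koksma's inequality [Kuipers and Niederreiter (1974), Chapter 2], and sums of residual signs over intervals are used in quantile smoothing by D\"umbgen and Kovac (2009). The use of $\min(t^2,|t|)$ as a global lower bound for the excess check loss follows Madrid Padilla and Chatterjee (2022). Our contribution is to combine these into the deterministic Lemma~\ref{lem:fit} and to derive the screening theorem from it.

Section~2 recalls the procedure, and Section~3 states the theorem and its three lemmas. Section~4 treats censored responses, and Section~5 comments on the scope of the method. The proofs are in Section~6; they use no result of HWH.

\section{The quantile-adaptive screening procedure}

Let $(\vX_i,Y_i)$, $1\le i\le n$, be independent copies of $(\vX,Y)$, where $\vX=(X_1,\ldots,X_p)^T$ takes values in $[0,1]^p$. Both $p$ and the law of $(\vX,Y)$ may depend on $n$. Fix $\alpha\in(0,1)$. The $\alpha$th quantile of a distribution function $F$ is $\inf\{y:F(y)\ge\alpha\}$. The active set $M_\alpha$ consists of the indices $j$ for which the conditional quantile $Q_\alpha(Y|\vX)$ depends on $X_j$. As in HWH, its size $S_\alpha$ is less than $n$. Put
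\[
f_j(x)=Q_\alpha(Y|X_j=x),\qquad q=Q_\alpha(Y),\qquad h_j=f_j-q .
\]

Knots $0=s_0<\cdots<s_k=1$ divide $[0,1]$ into $k$ disjoint intervals, which we call cells. Let $\mathbb S$ be the space of splines of order $l+1$ with these knots. It has dimension $N=k+l$, and its members are polynomials of degree at most $l$ on each cell. With $\rho_\alpha(t)=t\{\alpha-1(t<0)\}$, let $\widehat g_j$ be any minimizer over $g\in\mathbb S$ of
\begin{equation}\label{eq:loss}
\sum_{i=1}^n w_i\,\rho_\alpha\bigl(Y_i-g(X_{ij})\bigr).
\end{equation}
For complete data the weights are $w=\one=(1,\ldots,1)$; other weights are needed only in Section~4. Let $\widehat q$ be the $\alpha$th sample quantile of $Y_1,\ldots,Y_n$. When $j$ is understood, write $\|v\|_n^2=n^{-1}\sum_i v(X_{ij})^2$. The procedure retains the set
\[
\widehat M_\alpha=\bigl\{j:\|\widehat g_j-\widehat q\,\|_n^2\ge\nu_n\bigr\}.
\]

\section{Theoretical properties}

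\subsection{Preliminaries}

We work under the conditions of HWH. The constants in them do not depend on $j$ or $n$, and one constant $b\in(0,1]$ serves for all the two-sided bounds.

\begin{itemize}
\item[(C1)] $|f_j^{(l)}(s)-f_j^{(l)}(t)|\le c_0|s-t|^c$ on $[0,1]$, where $l\ge0$ is an integer, $0<c\le1$ and $d=l+c>1/2$.
\item[(C2)] $\E h_j(X_j)^2\ge c_1n^{-\tau}$ for $j\in M_\alpha$, where $c_1>0$ and $0\le\tau<2d/(2d+1)$.
\item[(C3)] Given $X_j=x$, the response has a density with values in $[b,1/b]$ on $[f_j(x)-\xi,f_j(x)+\xi]$, where $0<\xi\le1$.
\item[(C4)] The density of $X_j$ takes values in $[b,1/b]$ on $[0,1]$.
\item[(C5)] $N^{-d}n^\tau\to0$ and $Nn^{2\tau-1}\to0$.
\end{itemize}

As usual, the knots are quasi-uniform: every cell has length between $b/N$ and $1/(bN)$. HWH leave this convention implicit; it underlies the eigenvalue bounds of Zhou, Shen and Wolfe (1998) on which their proof relies.

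By spline approximation (Section~6.1), we can fix nonrandom $g_j\in\mathbb S$ such that
\begin{equation}\label{eq:approx}
\|g_j-f_j\|_\infty\le A_0N^{-d}
\end{equation}
for a constant $A_0$.

The conditions do not bound $\|h_j\|_\infty$, nor do they mention the distribution function $F$ of $Y$. The first lemma shows that no further assumption is needed: either $F$ increases at a linear rate through $q$, or $f_j$ is far from every constant.

\begin{lemma}\label{lem:pop}
Assume \textup{(C1)}, \textup{(C3)} and \textup{(C4)}. There is a constant $\kappa>0$, and for each $K\ge1$ a constant $a_K>0$, such that the following hold.
\begin{itemize}
\item[\textup{(1)}] If $\|h_j\|_\infty\le K$, then $F(q-t)\le\alpha-a_Kt$ and $F(q+t)\ge\alpha+a_Kt$ for $0<t\le\xi/2$.
\item[\textup{(2)}] If $\|h_j\|_\infty>K$, then for every real $z$ there is an interval $J$ with $P(X_j\in J)\ge\kappa$ on which $|f_j-z|\ge K/4$.
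\end{itemize}
\end{lemma}

\subsection{Sure screening property}

Let $P_j$ be the law of $(X_j,Y-g_j(X_j))$. For nonnegative weights $w$, let $\mathbb P_j^w$ be the measure that puts mass $w_i/n$ at $(X_{ij},Y_i-g_j(X_{ij}))$. Define the discrepancy
\[
D_j(w)=\sup_{J,L}\bigl|(\mathbb P_j^w-P_j)(J\times L)\bigr|,
\]
where $J$ ranges over intervals and $L$ over lower half-lines. Half-lines may be open or closed, and we count $\varnothing$ and $\mathbb R$ among them.

For $K\ge1$, put $\|v\|_{n,K}=\|\min(|v|,K)\|_n$. This truncated norm satisfies the triangle inequality, and
\begin{equation}\label{eq:trunc}
\|v\|_{n,K}\le\|v\|_n,\qquad \|v\|_{n,K}\le K\|v\|_{n,1}.
\end{equation}
The next lemma is the main step. It is deterministic, so the weights may depend on the data in any way.

\begin{lemma}\label{lem:fit}
Assume \textup{(C1)}, \textup{(C3)} and \textup{(C4)}. There are constants $\eps_0\in(0,1]$ and $A_1\ge1$ with the following property. If $N^{-d}\le\eps\le\eps_0$, the weights are nonnegative and $\max\{D_j(w),D_j(\one)\}\le\eps/N$, then every minimizer $\widehat g_j$ of \eqref{eq:loss} satisfies
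\[
\|\widehat g_j-f_j\|_{n,1}\le A_1\eps .
\]
\end{lemma}

The discrepancy is bounded by the bracketing argument from the classical proof of the Glivenko--Cantelli theorem.

\begin{lemma}\label{lem:disc}
Suppose that the triples $(X_{ij},Y_i,w_i)$ are i.i.d., with $0\le w_i\le B$ and $\E(w_i|X_{ij},Y_i)=1$. Then, for $0<t<1$,
\[
P\{D_j(w)>6t\}\le32\,t^{-2}\exp(-2nt^2/B^2).
\]
\end{lemma}

These lemmas lead to the main result.

\begin{theorem}[Sure screening property]\label{thm:main}
Assume \textup{(C1)--(C5)}, and let $\nu_n=\delta^*n^{-\tau}$ with $0<\delta^*<c_1$. There are constants $\delta_1,\delta_2>0$ such that, for all large $n$,
\begin{equation}\label{eq:main}
P(M_\alpha\subset\widehat M_\alpha)\ge1-S_\alpha\bigl\{3\exp(-\delta_1n^{1-2\tau})+N^2\exp(-\delta_2N^{-2}n^{1-\tau})\bigr\}.
\end{equation}
If also $\tau<1/4$ and $N^3n^{2\tau-1}\to0$, then $P(M_\alpha\subset\widehat M_\alpha)\to1$.
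\end{theorem}

\begin{remark}
Theorem 3.3 of HWH assumes (C1)--(C5), $\tau<1/4$, $N^3n^{2\tau-1}\to0$ and $\delta^*\le c_1/16$. It asserts convergence to one, together with the lower bound
\[
1-S_\alpha\bigl\{11\exp(-\delta_1n^{1-4\tau})+12N^2\exp(-\delta_2N^{-3}n^{1-2\tau})\bigr\}.
\]
Each error term in \eqref{eq:main} is smaller than its counterpart here, so Theorem~\ref{thm:main} contains that theorem in full.
\end{remark}

\subsection{The size of the selected set}

Theorems 3.4 and 4.1(2) of HWH state that, with high probability, at most $2N^2n^\tau\lambda_{\max}(\Sigma)/\delta^*$ covariates are selected. Here $\Sigma$ is the $p\times p$ matrix with entries $\E\{\pi(X_j)^T\pi(X_{j'})\}$, and $\pi$ is the vector of the $N$ normalized $B$-splines. These statements need no probabilistic argument. The $B$-splines sum to one, so the coordinates of $\sum_j\pi(X_j)$ sum to $p$. By the Cauchy--Schwarz inequality,
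\[
p\,\lambda_{\max}(\Sigma)\ge\sum_{j,j'}\Sigma_{jj'}=\E\Bigl\|\sum_j\pi(X_j)\Bigr\|^2\ge p^2/N .
\]
The stated bound is therefore at least $p$ once $N\ge\delta^*/2$, which holds for large $n$ by (C5).

\section{Screening with censored responses}

Suppose now that we observe $Y_i^*=\min(Y_i,C_i)$ and $\Delta_i=1(Y_i\le C_i)$ in place of $Y_i$. The censoring times $C_i$ are i.i.d., are independent of the $(\vX_i,Y_i)$, and have survival function $G$. Let $\widehat F$ and $\widehat G$ be the Kaplan--Meier estimators of $F$ and $G$. HWH minimize \eqref{eq:loss} with the weights $\widehat w_i=\Delta_i/\widehat G(Y_i^*)$, which are zero when $Y_i$ is unobserved, and take $\widehat q$ to be the $\alpha$th quantile of $\widehat F$. Denote the resulting selected set by $\widehat M_\alpha^c$. We assume the following.

\begin{itemize}
\item[(C6)] $G$ is continuous. There is a maximum follow-up time $T$, meaning that $Y^*\le T$ almost surely, and $P(T\le Y\le C)\ge\tau_0$ for a constant $\tau_0>0$.
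\end{itemize}

This condition gives $G(T)\ge\tau_0$ and $P(Y\ge T)\ge\tau_0$. It also gives $Y\le T$ almost surely, because $P(Y>T)G(T)=P(Y^*>T)=0$. The typical example is a survival time restricted to the study period.

We have made the meaning of ``maximum follow-up time'' explicit. The proof in HWH requires this meaning, since it applies bounds valid on $[0,T]$ at every uncensored time and treats the weights $\Delta_i/G(Y_i^*)$ as bounded with conditional mean one. Their version of (C6) also asks that the support of $Y$ extend at least as far as that of $C$. On this reading that clause conflicts with the others, and we omit it. Their smoothness condition (C7) on $F$ is not needed.

\begin{theorem}\label{thm:cens}
Assume \textup{(C1)--(C6)}, and let $\nu_n=\delta^*n^{-\tau}$ with $0<\delta^*<c_1$. There are constants $\delta_3,\delta_4>0$ such that, for all large $n$,
\[
P(M_\alpha\subset\widehat M_\alpha^c)\ge1-S_\alpha\bigl\{\exp(-\delta_3n^{1-2\tau})+N^2\exp(-\delta_4N^{-2}n^{1-\tau})\bigr\}.
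\]
If also $\tau<1/4$ and $N^3n^{2\tau-1}\to0$, then $P(M_\alpha\subset\widehat M_\alpha^c)\to1$.
\end{theorem}

This bound implies the one in Theorem 4.1(1) of HWH.

\section{Discussions}

The proof is short because screening asks for less than estimation. We need only a lower bound on $\|\widehat g_j-\widehat q\,\|_n$, and truncation can only decrease this norm. Thus we never have to exclude large errors of the fit on a few cells. Moreover, comparing norms rather than their squares requires accuracy of order $n^{-\tau/2}$ rather than $n^{-\tau}$, which explains the better dependence on $\tau$ in \eqref{eq:main}.

Using one discrepancy for all cells has a price. The stochastic error allowed by Lemma~\ref{lem:fit} is of order $N/\sqrt n$, whereas the optimal order is $\sqrt{N/n}$. The lemma is therefore no substitute for the estimation theory cited in the introduction. We also do not reprove the two-sided bounds in Lemma 3.2 of HWH, which our argument bypasses, or treat their extension to covariate-dependent censoring.

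\section{Technical proofs}

Below, $a$ and $A$ denote positive constants that do not depend on $j$, $n$ or the data. Their values may change from line to line.

\subsection{Three classical facts}

Theorem~\ref{thm:main} uses only the following outside results.

\begin{itemize}
\item[(F1)] \emph{Spline approximation} [de Boor (2001), Chapter XII]. If $f\in C^l[0,1]$ and all cells have length at most $t$, then some $g\in\mathbb S$ satisfies
\[
\|g-f\|_\infty\le A\,t^l\sup_{|x-y|\le t}|f^{(l)}(x)-f^{(l)}(y)|,
\]
where $A$ depends only on $l$. With (C1), this gives \eqref{eq:approx}.
\item[(F2)] \emph{Markov's inequality for polynomials} [DeVore and Lorentz (1993), Chapter 4]. A polynomial $v$ of degree at most $l$ satisfies $\sup_I|v'|\le2l^2|I|^{-1}\sup_I|v|$ on any interval $I$ of length $|I|$. Any constant depending on $l$ would serve in place of $2l^2$, and such a constant exists by finite dimensionality and rescaling.
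\item[(F3)] \emph{Hoeffding's inequality} [Hoeffding (1963)]. If $\bar Z$ is the mean of $n$ independent variables in $[0,B]$, then $P(\bar Z-\E\bar Z\ge t)$ and $P(\bar Z-\E\bar Z\le-t)$ are each at most $\exp(-2nt^2/B^2)$ for $t>0$.
\end{itemize}

\subsection{Proofs of the lemmas}

We fix $j$ and drop it from $f_j$, $g_j$, $\widehat g_j$, $h_j$ and $X_j$. Let $F_x$ be the conditional distribution function of $Y$ given $X=x$.

\begin{proof}[Proof of Lemma~\ref{lem:pop}]
The continuous function $h$ has a zero. Indeed, if $f>q$ everywhere, then $F(q)=\E F_X(q)<\alpha$. If $f<q$ everywhere, then $\max f<q$ and $F(\max f)\ge\alpha$. Both contradict the definition of $q$.

With $\omega=\|h\|_\infty$, we also have
\begin{equation}\label{eq:mod}
|h(x)-h(y)|\le A(1+\omega)|x-y|^{1/2}.
\end{equation}
For $l=0$ this follows at once from (C1). For $l\ge1$, let $v$ be the Taylor polynomial of $h$ of degree $l$ at $0$. By (C1), $|h-v|$ and $|h'-v'|$ are at most $c_0$. Hence (F2) gives $|h'|\le2l^2(\omega+c_0)+c_0$, which implies \eqref{eq:mod}.

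(1) By \eqref{eq:mod}, $|h|\le\xi/2$ on an interval containing the zero of $h$, whose length $\lambda>0$ depends only on $K$ and the constants. For $x$ in this interval, the conditional density of $Y$ is at least $b$ on $[q-\xi/2,q+\xi/2]$. So $P(q-t<Y<q)$ and $P(q<Y\le q+t)$ are both at least $b^2\lambda t$. Since $P(Y<q)\le\alpha\le P(Y\le q)$, we may take $a_K=b^2\lambda$.

(2) Since $h$ has a zero, the range of $f$ has length at least $\omega$. Thus $|f-z|\ge\omega/2$ at some point. As $1+\omega\le2\omega$, \eqref{eq:mod} shows that $|f-z|\ge\omega/4$ on an interval containing that point, whose length is a constant not depending on $\omega$ or $K$. The claim follows from (C4).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fit}]
Put $u=\widehat g-g$, regarded as a fixed function in all integrals, and let $H(t)=\min(t^2,|t|)$. For a cell $I$, define $m_I=\sup_I|u|$ and
\[
\phi_I(x,e)=1(x\in I)\{\rho_\alpha(e-u(x))-\rho_\alpha(e)\}
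=1(x\in I)\int_0^{u(x)}\{1(e\le s)-\alpha\}\,ds .
\]

\emph{Step 1: replacing the sample by the population.} Let $J_s=\{x\in I:u(x)>s\}$ for $s>0$, and $J_s=\{x\in I:u(x)<s\}$ for $s<0$. Then
\[
\phi_I(x,e)=\int_{-m_I}^{m_I}\operatorname{sign}(s)\,1(x\in J_s)\{1(e\le s)-\alpha\}\,ds .
\]
On $I$, the function $u$ is a polynomial of degree at most $l$, so $J_s$ is a disjoint union of at most $l+1$ intervals. For each $s$, the integrals of the integrand under $\mathbb P_j^w$ and $P_j$ therefore differ by at most $2(l+1)D_j(w)$. By Fubini's theorem,
\begin{equation}\label{eq:step1}
|\mathbb P_j^w\phi_I-P_j\phi_I|\le4(l+1)\,\eps m_I/N .
\end{equation}

\emph{Step 2: the population loss.} Choose $\eps_0$ with $A_0\eps_0\le\xi/2$, so that $|g-f|\le A_0\eps\le\xi/2$ by \eqref{eq:approx}. Condition (C3) gives $F_x(f(x))=\alpha$ and, as $F_x$ is nondecreasing,
\begin{gather*}
|F_x(g(x))-\alpha|\le A_0\eps/b,\\
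\operatorname{sign}(s)\{F_x(g(x)+s)-F_x(g(x))\}\ge b\min(|s|,\xi/2)\qquad\text{for all }s .
\end{gather*}
Thus, for $x\in I$, the conditional mean of $\phi_I$ given $X=x$ is
\[
\int_0^{u(x)}\{F_x(g(x)+s)-\alpha\}\,ds\ge aH(u(x))-A\eps m_I .
\]
By (F2), $|u|\ge m_I/2$ on a subinterval of $I$ of length $|I|/(4l^2+2)$, and there $H(u)\ge H(m_I)/4$. Integrating over $I$, and using (C4) and the bounds on $|I|$, we obtain
\begin{equation}\label{eq:step2}
P_j\phi_I\ge\{aH(m_I)-A\eps m_I\}/N .
\end{equation}

\emph{Step 3: summing over the cells.} Since $\widehat g$ is a minimizer, $\sum_I\mathbb P_j^w\phi_I\le0$. By \eqref{eq:step1} and \eqref{eq:step2},
\[
\sum_IH(m_I)\le\eta\sum_Im_I ,
\]
where $\eta$ is a constant multiple of $\eps$. Decrease $\eps_0$ so that $\eta\le1/2$. Then $\eta m\le\{H(m)+\eta^2\}/2$ for every $m\ge0$, as one checks separately for $m\le1$ and $m>1$. There are at most $N$ cells, so $\sum_IH(m_I)\le N\eta^2$.

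Since $D_j(\one)\le1/N$, each cell contains at most a fraction $(b^{-2}+1)/N$ of the $X_{ij}$. Hence
\[
\|u\|_{n,1}^2\le\frac{b^{-2}+1}{N}\sum_IH(m_I)\le(b^{-2}+1)\eta^2 .
\]
The lemma follows because $\|g-f\|_\infty\le A_0\eps$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:disc}]
For each marginal of $P_j$, take $\varnothing$, $\mathbb R$, and the open and closed lower half-lines that end at its quantiles of orders $t,2t,\ldots$ less than one. This family has at most $4/t$ members. Every lower half-line lies between two members whose marginal probabilities differ by at most $t$.

The two families give at most $16/t^2$ product sets $R$, and $\E\,\mathbb P_j^w(R)=P_j(R)$ for each of them. By (F3), $|(\mathbb P_j^w-P_j)(R)|\le t$ for all these sets, except with probability at most $32t^{-2}\exp(-2nt^2/B^2)$. Suppose that these inequalities hold. Any product of two lower half-lines lies between two of the sets $R$ whose $P_j$-measures differ by at most $2t$, so its error is at most $3t$. Finally, $J\times L$ is the difference of two nested products of this kind.
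\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Put
\[
K=\max\bigl\{1,4\sqrt{2c_1/\kappa}\bigr\},\qquad
r=\tfrac13\bigl(\sqrt{c_1}-\sqrt{\delta^*}\bigr)n^{-\tau/2},\qquad
\eps=\theta n^{-\tau/2},
\]
where the constant $\theta>0$ is so small that $\eps\le\min(\eps_0,\xi/2,\kappa/2)$ and $KA_1\eps\le r$. By (C5), $N^{-d}\le\eps$ for large $n$.

Fix $j\in M_\alpha$, and let $\Omega_j=\{D_j(\one)\le\eps/N\}$. On $\Omega_j$, Lemma~\ref{lem:fit} and \eqref{eq:trunc} give
\begin{equation}\label{eq:key}
\|\widehat g_j-\widehat q\,\|_n\ge\|f_j-\widehat q\,\|_{n,K}-K\|\widehat g_j-f_j\|_{n,1}\ge\|f_j-\widehat q\,\|_{n,K}-r .
\end{equation}
Since $\sqrt{\nu_n}=\sqrt{c_1n^{-\tau}}-3r$, the index $j$ is selected on $\Omega_j$ as soon as
\begin{equation}\label{eq:goal}
\|f_j-\widehat q\,\|_{n,K}\ge\sqrt{c_1n^{-\tau}}-2r .
\end{equation}

Suppose first that $\|h_j\|_\infty>K$. Apply Lemma~\ref{lem:pop}(2) with $z=\widehat q$. On $\Omega_j$, the interval $J$ contains at least a fraction $\kappa/2$ of the $X_{ij}$. The left side of \eqref{eq:goal} is then at least $(K/4)\sqrt{\kappa/2}\ge\sqrt{c_1}$, so \eqref{eq:goal} holds.

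Suppose next that $\|h_j\|_\infty\le K$. Then $\|f_j-\widehat q\,\|_{n,K}\ge\|h_j\|_n-|\widehat q-q|$. Let $F_n$ be the empirical distribution function of the $Y_i$, and consider the inequalities
\begin{equation}\label{eq:three}
\|h_j\|_n^2\ge c_1n^{-\tau}-r^2,\qquad F_n(q-\eps)<\alpha<F_n(q+\eps).
\end{equation}
They give $\|h_j\|_n\ge\sqrt{c_1n^{-\tau}}-r$ and $|\widehat q-q|\le\eps\le r$, and hence \eqref{eq:goal}. By (C2), Lemma~\ref{lem:pop}(1) and (F3), the probability that \eqref{eq:three} fails is at most
\[
\exp(-2nr^4/K^4)+2\exp(-2a_K^2n\eps^2)\le3\exp(-\delta_1n^{1-2\tau}).
\]

It remains to bound $P(\Omega_j^c)$. Apply Lemma~\ref{lem:disc} with $t=\eps/(6N)$, and recall that $n^\tau=o(N^d)$. For large $n$,
\begin{equation}\label{eq:tail}
P(\Omega_j^c)\le AN^2n^\tau\exp(-aN^{-2}n^{1-\tau})\le N^{d+2}\exp(-aN^{-2}n^{1-\tau}).
\end{equation}
A probability does not decrease when it is raised to the power $2/(d+2)$. Therefore $P(\Omega_j^c)\le N^2\exp(-\delta_2N^{-2}n^{1-\tau})$ with $\delta_2=2a/(d+2)$. A union bound over $j\in M_\alpha$ proves \eqref{eq:main}.

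If $\tau<1/4$ and $N^3n^{2\tau-1}\to0$, then $n^{1-2\tau}\ge n^{1/2}$ and $N^{-2}n^{1-\tau}\ge n^{1/3}$ for large $n$. Since $S_\alpha$ and $N$ are eventually less than $n$, the right side of \eqref{eq:main} tends to one.\qed

\subsection{Proof of Theorem~\ref{thm:cens}}

We need one more published result. Bitouz\'e, Laurent and Massart (1999) proved that, for i.i.d.\ data under independent censoring,
\[
P\Bigl\{\sqrt n\,\sup_tG(t)|\widehat F(t)-F(t)|>\lambda\Bigr\}\le2.5\exp(-2\lambda^2+A_2\lambda),\qquad\lambda>0,
\]
where $A_2$ is an absolute constant. The right side is at most $A\exp(-\lambda^2)$. As in Goldberg (2019), we use this to compare the estimated weights with the true ones.

Since $G$ is continuous, $P(Y=C)=0$, and the inequality also holds with the roles of $Y$ and $C$ exchanged. By (C6), $G(t)\ge\tau_0$ for $t\le T$ and $1-F(t)\ge\tau_0$ for $t<T$. Almost surely, neither $G$ nor $\widehat G$ jumps at $T$, while $F$ and $\widehat F$ are constant on $[T,\infty)$. Hence, for $s>0$,
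\begin{equation}\label{eq:km}
\sup_t|\widehat F(t)-F(t)|\le s\qquad\text{and}\qquad\sup_{t\le T}|\widehat G(t)-G(t)|\le s,
\end{equation}
except with probability at most $A\exp(-\tau_0^2ns^2)$.

Keep $K$, $r$ and $\eps$ from Section~6.3, and take $s=\min(\tau_0^2/4,a_K/2)\,\eps/N$. The true weights $w_i=\Delta_i/G(Y_i)$ lie in $[0,1/\tau_0]$ and satisfy $\E(w_i|X_{ij},Y_i)=1$. Now let $\Omega_j$ be the event that \eqref{eq:km} holds and that $D_j(w)$ and $D_j(\one)$ are at most $\eps/(2N)$. By Lemma~\ref{lem:disc}, the bound \eqref{eq:tail} remains valid with new constants. As before, $P(\Omega_j^c)\le N^2\exp(-\delta_4N^{-2}n^{1-\tau})$.

On $\Omega_j$ we have $\widehat G(t)\ge\tau_0/2$ for $t\le T$, and so
\[
\max_i|\widehat w_i-w_i|\le2s/\tau_0^2\le\eps/(2N).
\]
Thus $D_j(\widehat w)\le\eps/N$, and Lemma~\ref{lem:fit} gives \eqref{eq:key} for the weighted fit and the Kaplan--Meier quantile $\widehat q$.

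If $\|h_j\|_\infty>K$, the proof of \eqref{eq:goal} is unchanged. If $\|h_j\|_\infty\le K$, then Lemma~\ref{lem:pop}(1) and $s\le a_K\eps/2$ give $\widehat F(q-\eps)<\alpha<\widehat F(q+\eps)$ on $\Omega_j$, so that $|\widehat q-q|\le r$. Only the first inequality in \eqref{eq:three} is then needed, and it fails with probability at most $\exp(-\delta_3n^{1-2\tau})$. The union bound and the convergence to one follow as in Section~6.3.\qed

\end{document}
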